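\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{aside}[thm]{Aside}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\pro}{\text{pro\'et}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dlog}{dlog}

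\title{Pro-\'etale cohomology remembers Frobenius\\ but forgets monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I construct two smooth, partially proper fourfolds over $\Q_p$ whose geometric $p$-adic pro-\'etale cohomology groups are isomorphic as Galois modules in every degree, but whose Hyodo--Kato cohomologies are not isomorphic. Hence no recipe recovers the latter from the former.

The information lost is the monodromy operator. When de Rham cohomology is finite-dimensional, the pro-\'etale groups in two consecutive degrees determine the Betti numbers. Under a Hausdorff condition, satisfied by the examples, they determine Hyodo--Kato cohomology up to semisimplification.
\end{abstract}

\tableofcontents

\section{Introduction}

The problem of reading crystalline data off $p$-adic \'etale cohomology goes back to Grothendieck's question about a `mysterious functor'. For algebraic varieties the functor is given by Fontaine's period rings, as the $C_\st$ theorem shows \cite{Tsuji}. The same holds for proper analytic varieties, by work of Scholze \cite{Scholze} and of Colmez and Nizio\l\ \cite{CN2}.

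Now let $X$ be a smooth, partially proper rigid space over a finite extension $K$ of $\Q_p$. Write $C=\mathbb C_p$, $G=\mathrm{Gal}(\overline K/K)$ and
\[ H^n(X):=H^n_\pro(X_C,\Q_p),\qquad D^n(X):=H^n_\HK(X_C). \]
Colmez and Nizio\l\ proposed \cite[Conj.~1.6]{CN2} that the mysterious functor survives in this generality, in the form
\begin{equation}\label{conj}
H^n_\dR(X)^*\cong\Hom_G(H^n(X),B_\dR),\qquad
D^n(X)^*\cong\Hom^{\mathrm{sm}}_G(H^n(X),B_\st).
\end{equation}
They proved this for proper varieties, Stein varieties and analytifications, among others; see the survey \cite{CN3}. Very recently Colmez, Nizio\l\ and Shao \cite{CNS} disproved the companion statement \cite[Conj.~1.4]{CN2}, using varieties proper over a disc.

The failure of a particular formula leaves the underlying problem open. A different formula, perhaps using several degrees at once, might still produce $D^n(X)$. The aim of this paper is to decide that question.

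\subsection*{Monodromy}

Call $X$ \emph{small} if it is smooth and partially proper and has finite-dimensional de Rham cohomology. The main result is that there is no mysterious functor on the cohomology groups of small varieties.

\begin{thrm}[\ref{MAIN}]
For every prime $p$ there are small, geometrically connected fourfolds $X_0,X_1$ over $\Q_p$ such that
\[ H^n(X_0)\cong H^n(X_1)\quad\text{as $G$-modules, for all }n, \]
whereas $N=0$ on $D^1(X_0)$ and $N\neq0$ on $D^1(X_1)$.
\end{thrm}

The varieties are families of $\Gm$-torsors over a Hopf surface, parametrised by two small discs in its Picard group. I use the mechanism of \cite{CNS}, in which a varying period pushes a class out of the Hodge filtration. The Hopf surface supplies what is new. It allows one to switch on $N$ by translating the disc, without changing the filtered de Rham complex.

\subsection*{Frobenius}

Much of \eqref{conj} can nevertheless be saved, if one looks in degree $n+1$ as well as in degree $n$. Say that $X$ has \emph{Hausdorff Hodge cohomology} if all the groups $H^n(X,\Omega^{<k})$ of the truncated de Rham complexes are Hausdorff. This holds for proper varieties, for small Stein varieties, and for $X_0$ and $X_1$.

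\begin{thrm}[\ref{BETTI}, \ref{FROB}]
Let $X$ be small. For $s\gg0$,
\[ \dim_{\Q_p}H^n_\dR(X)=\dim_{\Q_p}H^1(G,H^n(X)(s))+\dim_{\Q_p}H^0(G,H^{n+1}(X)(s)). \]
Among small varieties with Hausdorff Hodge cohomology, the $G$-modules $H^n(X)$ and $H^{n+1}(X)$ determine the semisimplification of $D^n(X)$.
\end{thrm}

In particular they determine the Frobenius eigenvalues and the inertial type. The first theorem shows that the word `semisimplification' cannot be removed. Unlike the results of \cite{CN2}, these statements make no assumption on de Rham slopes.

\subsection*{Plane domains}

The second degree is needed even for open subsets of the projective plane.

\begin{thrm}[\ref{PLANE}]
For each $m\geq1$ there is a small open subset $U\subset\mathbb P^2_K$ with $H^1(U)=0$ and $\dim_KH^1_\dR(U)=m$.
\end{thrm}

\subsection{On the setting}

As in \cite{CN3}, cohomology groups are solid $\Q_p$-vector spaces, and a \emph{$G$-module} is a solid $\Q_p$-vector space with an action of $G$. Tensor products are solid. We need only the following facts \cite[App.~A]{Bosco}. Fr\'echet spaces embed fully faithfully and exactly, they are flat, and on them the tensor product is the usual completed one.

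All results here concern cohomology \emph{groups}. I make no claim that the complexes $R\Gamma_\pro(X_{j,C},\Q_p)$, or their cup products, are isomorphic. Derived versions of \eqref{conj}, with compact support, are the subject of \cite{CGN,CGLN}.

\section{Remarks on Galois modules}

Write $B^+=B_\dR^+$, with uniformiser $t$. A \emph{$B^+$-representation} is a $B^+$-module of finite length with a continuous semilinear action of $G$.

\subsection{Large twists}

\begin{lemma}\label{TATE}
Let $W$ be the cokernel of a continuous map of Fr\'echet $K$-vector spaces, with trivial action of $G$. Then $H^*(G,W\otimes_KC(k))=0$ for $k\neq0$.
\end{lemma}
\begin{proof}
By Tate \cite{Tate}, the continuous cochains of $G$ with values in $C(k)$ form an exact complex of Banach spaces. Tensoring this complex with $W$ proves the claim when $W$ is Fr\'echet. In general, $W$ has a two-term resolution by Fr\'echet spaces.
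\end{proof}

An \emph{almost $C$-representation} is a Banach representation $M$ such that $M/V_1\cong C^d/V_2$ for some finite-dimensional subrepresentations $V_1,V_2$. Its \emph{height} is $\hgt M=\dim V_1-\dim V_2$. We use the following results of Fontaine \cite{F1}.
\begin{itemize}
\item Almost $C$-representations form an abelian category, with the usual kernels and cokernels, and height is additive.
\item Every $B^+$-representation is an almost $C$-representation of height zero.
\item Every continuous, equivariant, $\Q_p$-linear map between $B^+$-representations is $B^+$-linear.
\end{itemize}
The last statement, applied to the quotients $B^+/t^m$, gives
\begin{equation}\label{nohom}
\Hom_G(C(k),B^+)=0\qquad(k\in\Z).
\end{equation}

\begin{lemma}\label{EULER}
Let $M$ be an almost $C$-representation and $s\gg0$. Then $H^i(G,M(s))=0$ for $i\geq2$, and
\[ \dim H^1(G,M(s))-\dim H^0(G,M(s))=[K:\Q_p]\hgt M. \]
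\end{lemma}
\begin{proof}
For $s\gg0$, local duality and the Euler characteristic formula show that $V_i(s)$ has cohomology in degree one only, of dimension $[K:\Q_p]\dim V_i$. By lemma \ref{TATE}, $(C^d/V_2)(s)$ has cohomology in degree zero only, equal to $H^1(G,V_2(s))$. Now use the long exact sequence for $V_1\subseteq M$.
\end{proof}

\subsection{Periods}\label{PERIODS}

Let $D$ be a finite-dimensional $(\varphi,N,G)$-module over $\Q_p^{\mathrm{nr}}$ with slopes in $[0,r]$. Put $D_K=(D\otimes\overline K)^G$ and
\[ P_r(D)=(D\otimes B_\st^+)^{N=0,\varphi=p^r}. \]
By \cite[Ch.~10]{FF}, this is the space of sections of an equivariant vector bundle on the Fargues--Fontaine curve, of rank $\dim D$ and with non-negative slopes. The completed stalk of the bundle at $\infty$ is $D_K\otimes_KB^+$. Such a bundle is globally generated and has no $H^1$. Consequently:
\begin{itemize}
\item $P_r$ is an exact functor;
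\item $P_r(D)$ is an almost $C$-representation of height $\dim D$;
\item $P_r(D)$ embeds in $D_K\otimes_KB^+$ and generates it over $B^+$.
\end{itemize}

Write $\one(-w)$ for the rank one module with a $G$-invariant basis vector on which $\varphi=p^w$. The fundamental exact sequence is
\begin{equation}\label{fund}
0\to\Q_pt^{r-w}\to P_r(\one(-w))\to B^+/t^{r-w}\to0.
\end{equation}
It follows that $P_r(\one(-w))\to B^+/t^{r-w+1}$ is injective, with cokernel $(C/\Q_p)(r-w)$.

\begin{lemma}\label{RHO}
There is an additive invariant $\rho$ of almost $C$-representations that vanishes on $B^+$-representations, and such that $\rho(P_r(D))$ determines the semisimplification of $D$.
\end{lemma}
\begin{proof}
By \cite{F2}, the bounded derived category of almost $C$-representations is equivalent to that of equivariant coherent sheaves on the curve. On sheaves with non-negative slopes, including torsion sheaves, the equivalence is given by global sections. Restriction to the complement of $\infty$ therefore defines an additive invariant $\rho$ with values in the Grothendieck group of $B_e$-representations, where $B_e=B_{\mathrm{cris}}^{\varphi=1}$. It kills the sheaves supported at $\infty$, that is, the $B^+$-representations.

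The class $\rho(P_r(D))$ is that of $(D\otimes B_\st)^{N=0,\varphi=1}(r)$. The functor $D\mapsto(D\otimes B_\st)^{N=0,\varphi=1}$ is exact and fully faithful, and its image is closed under subquotients \cite[Ch.~10]{FF}. So it sends distinct simple modules to distinct simple $B_e$-representations. The latter form part of a basis of the Grothendieck group.
\end{proof}

\section{Pro-\'etale cohomology of small varieties}

\subsection{The comparison theorem}

Let $X$ be small and fix an integer $r\geq1$. Let $A$ be a \v Cech--de Rham complex of $X$. It is a complex of Fr\'echet spaces, with a filtration $F^\bullet$ by the degree of forms. This induces the Hodge filtration $\Fil^\bullet$ on $H^n_\dR(X)$. For $n\leq r$, put
\[ P^n=P_r(D^n(X)),\quad L^n=(H^n_\dR(X)\otimes_KB^+)/\Fil^r,\quad R^n=H^n\big((A\otimes_KB^+)/F^r\big), \]
using the tensor product filtrations.

\begin{thm}[Colmez--Nizio\l\ \cite{CN1}; see {\cite[\S2.3]{CN3}}]\label{BASIC}
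The $(\varphi,N,G)$-module $D^n(X)$ has slopes in $[0,n]$, and there is a functorial isomorphism $D^n(X)_K\cong H^n_\dR(X)$. For $n\leq r$ there is a functorial exact sequence of $G$-modules
\[ P^{n-1}\to R^{n-1}\to H^n(X)(r)\to P^n\to R^n, \]
in which $P^n\to R^n$ is the natural composite $P^n\to L^n\to R^n$.
\end{thm}

The sequence comes from a fibre sequence of complexes that are natural in $X$ and satisfy \'etale descent. Its maps therefore commute with the boundary maps attached to a covering.

\subsection{Three layers}

\begin{defn}
Set
\[ V^n=\ker(P^n\to L^n),\qquad Q^n=\coker(P^n\to L^n),\qquad E^n=\coker(L^n\to R^n). \]
\end{defn}

The first two are almost $C$-representations, since $L^n$ is a $B^+$-representation. The following filtration is a variant of the canonical filtration of Banach--Colmez spaces used in \cite{CN2}.

\begin{prop}\label{LAYERS}
For $n\leq r$, the $G$-module $H^n(X)(r)$ has a filtration whose successive quotients, from the bottom up, are
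\[ Q^{n-1},\qquad E^{n-1},\qquad V^n. \]
Each of $L^n$, $R^n$ and $E^n$ has a finite $G$-stable filtration with quotients $W_k\otimes_KC(k)$, for $0\leq k<r$, where the $W_k$ are as in lemma \ref{TATE}. If $X$ has Hausdorff Hodge cohomology, the $W_k$ are Fr\'echet.
\end{prop}
\begin{proof}
Filter $(A\otimes B^+)/F^r$ by powers of $t$. The graded pieces are $(A/F^{r-k})\otimes C(k)$. The $t$-adic filtration of $B^+/t^r$ splits as a filtration of Banach $K$-vector spaces. So, if we forget $G$, the complex is the direct sum of its graded pieces. Hence $R^n$ has a $G$-stable filtration with quotients $H^n(A/F^{r-k})\otimes C(k)$.

On graded pieces, $L^n\to R^n$ is obtained from the injection
\[ H^n_\dR(X)/\Fil^{r-k}\to H^n(A/F^{r-k}). \]
So $L^n\to R^n$ is injective, and the assertions about the $W_k$ follow. The first assertion is now a restatement of theorem \ref{BASIC}.
\end{proof}

Thus the information in $D^n(X)$ is divided into two parts. One part, $V^n$, appears in degree $n$, and the other, $Q^n$, appears in degree $n+1$.

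\section{From pro-\'etale cohomology to Frobenius}

In this section, fix $n$ and take $r\geq n+1$.

\subsection{Betti numbers}

\begin{thm}\label{BETTI}
Let $X$ be small. For $s\gg0$,
\[ \dim_{\Q_p}H^n_\dR(X)=\dim_{\Q_p}H^1(G,H^n(X)(s))+\dim_{\Q_p}H^0(G,H^{n+1}(X)(s)). \]
\end{thm}
\begin{proof}
Let $i\leq r$ and $s\gg0$. By lemma \ref{TATE}, $L^i(s)$ and $E^i(s)$ have no Galois cohomology. If $I^i$ denotes the image of $P^i$ in $L^i$, it follows that $H^j(G,Q^i(s))=H^{j+1}(G,I^i(s))$. By lemma \ref{EULER} this vanishes for $j\geq1$.

Multiplication by $t^s$ embeds $V^i(s)$ in $(D^i\otimes B_\st)^{\varphi=p^{r+s}}$. The $G$-invariants of $D^i\otimes B_\st$ lie in $D^i$, which does not have the slope $r+s$. Hence $H^0(G,V^i(s))=0$.

Proposition \ref{LAYERS} now gives
\begin{align*}
H^1(G,H^n(X)(r+s))&=H^1(G,V^n(s)),\\
H^0(G,H^{n+1}(X)(r+s))&=H^0(G,Q^n(s)).
\end{align*}
By lemma \ref{EULER}, these have dimensions $[K:\Q_p]\hgt V^n$ and $-[K:\Q_p]\hgt Q^n$. Finally,
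\[ \hgt V^n-\hgt Q^n=\hgt P^n-\hgt L^n=\dim_KH^n_\dR(X).\qedhere \]
\end{proof}

This is a version, for the individual groups, of the familiar fact that the Bloch--Kato exponential is bijective in large twists.

\subsection{Semisimplification}

\begin{lemma}\label{INTRINSIC}
Let $X$ and $X'$ be small, with Hausdorff Hodge cohomology, and let $i\leq r$. Every morphism of $G$-modules $H^i(X)\to H^i(X')$ respects the filtrations of proposition \ref{LAYERS}.
\end{lemma}
\begin{proof}
We mark the objects attached to $X'$ with a prime. It suffices to show that
\[ \Hom_G(R^{i-1},V'^{\,i})=0\qquad\text{and}\qquad\Hom_G(Q^{i-1},E'^{\,i-1})=0. \]

For the first, recall that $V'^{\,i}$ embeds in a finite sum of copies of $B^+$. By d\'evissage, we must show that an equivariant map $W\otimes C(k)\to B^+$ vanishes when $W$ is Fr\'echet. By \eqref{nohom} it vanishes on each subspace $w\otimes C(k)$, and these span a dense subspace.

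For the second, d\'evissage reduces us to maps $Q^{i-1}\to W\otimes C(k)$ with $W$ Fr\'echet. Continuous $K$-linear forms on $W$ give maps $W\otimes C(k)\to C(k)$ that separate points, so we may take $W=K$. The composite $L^{i-1}\to Q^{i-1}\to C(k)$ is then $B^+$-linear, by Fontaine's theorem. It kills the image of $P^{i-1}$, which generates $L^{i-1}$ over $B^+$. So it is zero.
\end{proof}

\begin{thm}\label{FROB}
Let $X$ and $X'$ be small, with Hausdorff Hodge cohomology. Suppose that $H^i(X)\cong H^i(X')$ as $G$-modules for $i=n$ and $i=n+1$. Then $D^n(X)$ and $D^n(X')$ have isomorphic semisimplifications.
\end{thm}
\begin{proof}
Apply lemma \ref{INTRINSIC} to the two isomorphisms and their inverses. We obtain $V^n\cong V'^{\,n}$ and $Q^n\cong Q'^{\,n}$. Since $\rho(L^n)=0$,
\[ \rho(P^n)=\rho(V^n)-\rho(Q^n)=\rho(V'^{\,n})-\rho(Q'^{\,n})=\rho(P'^{\,n}). \]
Conclude by lemma \ref{RHO}.
\end{proof}

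\begin{aside}
I do not know whether the Hausdorff hypothesis can be dropped from theorem \ref{FROB}. It is used only in lemma \ref{INTRINSIC}.
\end{aside}

\section{Torsors over the Hopf surface}

In this section $K=\Q_p$.

\subsection{The varieties}

Let $T=(\A^2\setminus0)\times\Gm$, with co-ordinates $x=(x_1,x_2)$ and $z$. For any subspace $S$ of a further copy of $\Gm$, with co-ordinate $a$, define
\[ \gamma(x,z,a)=(px,az,a),\qquad X_S=(T\times S)/\gamma^\Z. \]
This is a $\Gm$-torsor over $Y\times S$, where $Y=(\A^2\setminus0)/p^\Z$ is the Hopf surface.

Put $u=1+p^2$. For $j=0,1$, define
\[ S_j=\{\,|a/p^j-u|<|p|^3\,\},\qquad X_j=X_{S_j}. \]
Since $Y$ is smooth and proper, $X_j$ is a smooth, partially proper, geometrically connected fourfold. The function $\ell=\log(a/p^ju)$ identifies $S_j$ with the disc $\Delta=\{|\ell|<|p|^3\}$, which does not depend on $j$.

In each of our cohomology theories, the complex of $X_S$ is the mapping fibre of $\gamma-1$ on the complex of $T\times S$. We write $\delta$ for the boundary map of the resulting \emph{Wang sequence}.

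\subsection{The filtered de Rham complex}

Let $S$ be $S_0$, $S_1$ or the point $a=u$. Let $\cC$ be the \v Cech--de Rham complex of $T\times S$ for the Stein covering $\{x_1\neq0\}\cup\{x_2\neq0\}$. Its elements are Laurent series
\[ \sum x_1^{m_1}x_2^{m_2}z^n\,\omega_{m_1,m_2,n},\qquad \omega_{m_1,m_2,n}\in\Omega^\bullet(S)\otimes\Lambda[\dlog x_1,\dlog x_2,\theta], \]
where $\theta=\dlog z$. We call $(m_1,m_2,n)$ the \emph{weight} of a term. Write $\cC=\cC_0\oplus\cC'$ for the decomposition into weight zero and the rest. It is preserved by $d$, by $\gamma$ and by the filtration.

Because $x_1$, $x_2$ and $z$ are allowed arbitrary radii, multiplying the terms by factors of polynomial growth in the weight is a continuous operation. In particular, Cartan's homotopy formula for the Euler vector fields shows that $\cC'$ is acyclic. The next lemma is a filtered statement.

\begin{lemma}\label{WEIGHTS}
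The mapping fibre of $\gamma-1$ on $\cC'$ is contractible, by a continuous homotopy that respects the filtration.
\end{lemma}
\begin{proof}
Put $k=m_1+m_2$. First consider the weights with $k=n=0$, which are $(m,-m,0)$ with $m\neq0$. A form of such a weight extends to exactly one of the two charts. So on this summand the \v Cech differential is a filtered isomorphism.

On the remaining summand we show that $\gamma-1$ is itself invertible. In a given weight, $\gamma$ acts as $\lambda(1+\nu)$. Here $\lambda=p^ka^n$, and $\nu$ is the derivation that sends $\theta$ to $\dlog a$ and kills the other generators. Since $\nu^2=0$, the formal inverse of $\gamma-1$ is
\[ (\lambda-1)^{-1}-\lambda(\lambda-1)^{-2}\nu. \]

Write $a=p^jb$, so that $|b-1|=|p|^2$ everywhere on $S$. If $k+jn\neq0$, then $|\lambda-1|=\max(1,|\lambda|)$. If $k+jn=0$, then $n\neq0$ and
\[ |\lambda-1|=|b^n-1|=|np^2|\geq p^{-2}|n|_\infty^{-1}, \]
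where $|n|_\infty$ is the real absolute value. In both cases the coefficients of the inverse are bounded on $S$ by $p^4\max(1,|n|_\infty^2)$. So the inverse is continuous, and it respects the filtration.
\end{proof}

\paragraph{Weight zero}
Say that an element has \emph{level} $h$ if it lies in $F^h$ but not in $F^{h+1}$. The weight zero part of the complex of $\A^2\setminus0$ is
\[ \Lambda[\dlog x_1]\oplus\Lambda[\dlog x_2]\to\Lambda[\dlog x_1,\dlog x_2], \]
and $\gamma$ acts trivially on it. It is filtered homotopy equivalent to $K\oplus K\eta$. Here $\eta$ is the \v Cech class of $\dlog x_1\wedge\dlog x_2$, which has degree $3$ and level $2$. Thus $H^*_\dR(T)$ has the basis
\[ 1,\quad\theta,\quad\eta,\quad\theta\eta, \]
of degrees $0,1,3,4$ and levels $0,1,2,3$.

We represent the mapping fibre of $\gamma-1$ by adjoining a generator $\epsilon$ of degree $1$ and level $0$. We have $\gamma^*\theta=\theta+d\ell$. By lemma \ref{WEIGHTS}, the filtered de Rham complex of $X_j$ is therefore equivalent to $(K\oplus K\eta)\otimes\cN$, where
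\[ \cN=\Omega^\bullet(\Delta)\otimes\Lambda[\theta,\epsilon],\qquad d\epsilon=0,\quad d\theta=\epsilon\,d\ell. \]
This complex does not depend on $j$. The same calculation, with $z$ and $a$ omitted, shows that the filtered de Rham complex of $Y$ is equivalent to $(K\oplus K\eta)\otimes\Lambda[\epsilon]$, with zero differential.

\begin{lemma}\label{SPLIT}
Put $\theta'=\theta+\ell\epsilon$. There is a decomposition of filtered complexes
\[ \cN=\langle1,\epsilon,\theta',\epsilon\theta\rangle\oplus\cN', \]
in which the first summand has zero differential and $\cN'$ is acyclic. The four generators have levels $0,0,0,1$.
\end{lemma}
\begin{proof}
The differential preserves the grading in which $\ell$, $d\ell$ and $\theta$ have grade one and $\epsilon$ has grade zero. Grade zero is spanned by $1$ and $\epsilon$. Grade one is the filtered direct sum
\[ \langle\theta',\epsilon\theta\rangle\oplus\langle\ell,d\ell\rangle\oplus\langle\theta,\epsilon\,d\ell\rangle, \]
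whose last two summands are acyclic. The part of grade at least two is an iterated extension of complexes $\ell^m\cO(\Delta)\to\ell^{m-1}\cO(\Delta)\,d\ell$ with $m\geq1$. These are acyclic because $\Delta$ is an open disc.
\end{proof}

\begin{cor}\label{HAUS}
The varieties $X_j$ are small and have Hausdorff Hodge cohomology.
\end{cor}
\begin{proof}
Smallness is clear from lemma \ref{SPLIT}. The complexes $\cN'/F^1$ and $F^2\cN'$ have zero differential, and $F^3\cN'=0$. Since $\cN'$ is acyclic, $H^n(\cN'/F^2)=H^{n+1}(F^2\cN')$. So all the groups $H^n(\cN'/F^k)$ are Fr\'echet.
\end{proof}

\subsection{Hyodo--Kato cohomology}

Recall that $D^n(\Gm^b\times\A^c)$ is a sum of copies of $\one(-n)$. The Mayer--Vietoris sequence then shows that the non-zero modules $D^n(T)$ are
\[ D^0(T)=\one,\quad D^1(T)=\one(-1),\quad D^3(T)=\one(-2),\quad D^4(T)=\one(-3). \]
In each case the slope is equal to the level.

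A map of small varieties that is bijective on $H^n_\dR$ is bijective on $D^n$. If $S$ is an open disc, it follows that $D^n(T\times S)=D^n(T)$, with $\gamma$ acting trivially. So the Wang sequence breaks up into exact sequences
\begin{equation}\label{wang}
0\to D^{n-1}(T)\xrightarrow{\ \delta\ }D^n(X_S)\to D^n(T)\to0.
\end{equation}
On de Rham cohomology, $\delta$ is multiplication by $\epsilon$.

\begin{prop}\label{MONO}
The operator $N$ is zero on $D^1(X_0)$ and non-zero on $D^1(X_1)$.
\end{prop}
\begin{proof}
The disc $\{|a/p^j-1|<|p|\}$ contains both $S_j$ and the point $a=p^j$. By the Wang sequence, restriction from the family over this disc to either subfamily is bijective on de Rham cohomology. So $D^1(X_j)\cong D^1(X_{\{p^j\}})$.

For $j=0$, this fibre is $Y\times\Gm$. Its $D^1$ is the direct sum of the rank one modules $D^1(Y)$ and $D^1(\Gm)$, so $N=0$.

For $j=1$, the co-ordinate $z$ maps the fibre to the Tate curve $\Gm/p^\Z$. Comparing Wang sequences, we see that this map is bijective on $H^1_\dR$. The Tate curve has multiplicative reduction, so its monodromy operator is non-zero.
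\end{proof}

\subsection{Pro-\'etale cohomology}

Fix $r\geq6$. We compute the three layers of $H^n(X_j)(r)$ for $n\leq r$, and then split them.

\begin{lemma}\label{TABLE}
There is a decomposition of $G$-modules $R^n(X_j)=L^n(X_j)\oplus E^n$, with $E^n$ independent of $j$. The non-zero modules $V^n(X_j)$ and $Q^n(X_j)$ are given, after twisting by $\Q_p(-r)$, by the table
\[
\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\ \hline
V^n&\Q_p&\Q_p&\Q_p(-1)&\Q_p(-2)&\Q_p(-2)&\Q_p(-3)\\
Q^n&0&(C/\Q_p)(-1)&0&0&(C/\Q_p)(-3)&0
\end{array}
\]
For $n=1,2,4,5$, the map $\delta$ induces an isomorphism $V^{n-1}(T)\to V^n(X_j)$.
\end{lemma}
\begin{proof}
The decomposition comes from lemma \ref{SPLIT}, with
\[ E^n=H^n\big(((K\oplus K\eta)\otimes\cN'\otimes B^+)/F^r\big). \]

The same lemma shows that the Hodge filtration on each $H^n_\dR(X_j)$ has a single jump. We may therefore compute $V^n$ and $Q^n$ from the rank one pieces of \eqref{wang}, by the snake lemma.

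The submodules correspond to the classes $\epsilon$, $\epsilon\theta$, $\epsilon\eta$ and $\epsilon\theta\eta$. The quotients in degrees $0$ and $3$ correspond to $1$ and $\eta$. For each of these six classes, the level equals the slope $w$. By \eqref{fund}, each contributes $\Q_p(r-w)$ to $V^n$ and nothing to $Q^n$.

The other two quotients correspond to $\theta'$ and $\theta'\eta$. They have slopes $w=1$ and $w=3$, and level $w-1$. By the remark after \eqref{fund}, each contributes nothing to $V^n$ and $(C/\Q_p)(r-w)$ to $Q^n$.
\end{proof}

\begin{lemma}\label{SECTION}
The surjection $H^n(X_j)(r)\to V^n(X_j)$ has a $G$-equivariant section.
\end{lemma}
\begin{proof}
We first construct sections for $T$. By \eqref{fund}, $Q^n(T)=0$ for all $n$. So there are exact sequences
\[ 0\to E^{n-1}(T)\to H^n(T)(r)\to V^n(T)\to0. \]
Here $E^{n-1}(T)=H^{n-1}((\cC'\otimes B^+)/F^r)$, with $\cC'$ taken for the point $a=u$.

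Consider the automorphism $\sigma(x,z)=(px,uz)$ of $T$, which is defined over $\Q_p$. It acts trivially on de Rham cohomology, and hence on $V^n(T)$. By lemma \ref{WEIGHTS}, $\sigma-1$ is bijective on $E^{n-1}(T)$. So the kernel of $\sigma-1$ on $H^n(T)(r)$ is a $G$-submodule that maps isomorphically to $V^n(T)$.

For $n=1,2,4,5$, we now form the composite
\[ V^{n-1}(T)\to H^{n-1}(T)(r)\to H^{n-1}(T\times S_j)(r)\xrightarrow{\ \delta\ }H^n(X_j)(r). \]
The comparison maps commute with $\delta$. By the last assertion of lemma \ref{TABLE}, this composite gives the required section.

For $n=3$, use the projection $X_j\to Y$. It is a filtered isomorphism on $H^3_\dR$, so $V^3(Y)=V^3(X_j)$. Our model for the de Rham complex of $Y$ is zero in degree two. Hence $R^2(Y)=0$ and $H^3(Y)(r)=V^3(Y)$, and pullback gives the section.

In the remaining degrees there is nothing to prove.
\end{proof}

\begin{thm}\label{MAIN}
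The fourfolds $X_0$ and $X_1$ are small and have Hausdorff Hodge cohomology. For every $n$, the $G$-modules $H^n(X_0)$ and $H^n(X_1)$ are isomorphic. The $(\varphi,N,G)$-modules $D^1(X_0)$ and $D^1(X_1)$ are not isomorphic: $N$ vanishes on the first and not on the second.
\end{thm}
\begin{proof}
The first and last assertions are corollary \ref{HAUS} and proposition \ref{MONO}. For the second, take $r\geq\max(n,6)$. By theorem \ref{BASIC} and lemmas \ref{TABLE} and \ref{SECTION},
\[ H^n(X_j)(r)\cong V^n(X_j)\oplus Q^{n-1}(X_j)\oplus E^{n-1}. \]
By lemma \ref{TABLE}, none of the three summands depends on $j$, up to isomorphism.
\end{proof}

\begin{aside}
On $X_1$, the operator $N$ carries $\theta'$ to a non-zero multiple of $\epsilon$. On a Tate curve, the corresponding classes give the two Jordan--H\"older factors of $H^1$, and the extension between them records $N$. On $X_1$ only $\epsilon$ is visible in degree one. The class $\theta'$ appears in degree two, as a copy of $(C/\Q_p)(-1)$.
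\end{aside}

\section{A domain in the plane}

Let $K$ be arbitrary again. Choose distinct non-zero elements $c_0,\dots,c_m\in\cO_K$. In $\mathbb P^2_K$, with homogeneous co-ordinates $(x:y:z)$, define
\[ U_1=\{|z|<|x|,\ xy\neq c_iz^2\text{ for all }i\},\qquad U_2=\{|z|<|y|\},\qquad U=U_1\cup U_2. \]
Thus $U$ is obtained by removing a closed bidisc from the plane, and then removing one of the two remaining pieces of each of $m+1$ conics. It is open in the Berkovich topology, hence partially proper.

\begin{lemma}\label{PLANE_DR}
The variety $U$ is small, and $D^1(U)$ is an $m$-dimensional submodule of $\one(-1)^{m+1}$.
\end{lemma}
\begin{proof}
The set $U_2$ is the product of a line and an open disc, so it has the de Rham cohomology of a point. For the other sets, work in the chart $x=1$. The intersection $U_1\cap U_2$ is the Reinhardt domain $|z|<\min(1,|y|)$. Its cohomology has the basis $1,\dlog y$.

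The co-ordinates $z$ and $y/z^2$ identify $U_1\setminus\{z=0\}$ with the product of a punctured disc and $\A^1\setminus\{c_0,\dots,c_m\}$. The removed divisor is a copy of $\Gm$. The residue sequence now shows that $U_1$ is small, and that $H^1_\dR(U_1)$ has the basis $\dlog(y-c_iz^2)$. The units $y-c_iz^2$ therefore identify $D^1(U_1)$ with $D^1(\Gm^{m+1})=\one(-1)^{m+1}$.

On $U_1\cap U_2$ we have $|c_iz^2/y|<1$, so each of these basis vectors restricts to the class of $\dlog y$. The Mayer--Vietoris sequence finishes the proof.
\end{proof}

\begin{lemma}\label{PLANE_FORMS}
We have $\cO(U)=K$ and $\Omega^1(U)=0$.
\end{lemma}
\begin{proof}
The affinoid torus $|\mu|=1$ acts on $U$ by $(\mu x:\mu^{-1}y:z)$. Every function or form on $U$ is the sum of its weight components, so it is enough to consider a single component $\omega$.

The co-ordinates $x/y$ and $z/y$ of $U_2$ have weights $2$ and $1$. So $\omega|_{U_2}$ is polynomial in them. By analytic continuation, $\omega$ is the restriction of a rational form on $\mathbb P^2$ with poles only along $y=0$. But $U$ contains the open subset $0<|z|<|x|$ of that line. So this rational form is regular on all of $\mathbb P^2$.
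\end{proof}

\begin{thm}\label{PLANE}
The domain $U$ satisfies $H^1(U)=0$ and $\dim_KH^1_\dR(U)=m$.
\end{thm}
\begin{proof}
The second statement is contained in lemma \ref{PLANE_DR}. For the first, apply theorem \ref{BASIC} with $n=r=1$.

By lemma \ref{PLANE_FORMS}, $R^0=C$, and $P^0\to R^0$ is surjective by \eqref{fund}. Hence $H^1(U)(1)=V^1$.

The same lemma gives $\Fil^1H^1_\dR(U)=0$, so $L^1=H^1_\dR(U)\otimes_KC$. Now $P_1(\one(-1))=\Q_p$, which injects into $C$. Since $D^1(U)$ is a submodule of $\one(-1)^{m+1}$, the map $P^1\to L^1$ is injective. Thus $V^1=0$.
\end{proof}

Both formulas in \eqref{conj} therefore fail for $U$. By theorem \ref{BETTI}, its first Betti number is recorded entirely in the Galois invariants of the large twists of $H^2(U)$.

\end{document}
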